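# The stochastic complexity of spin models: How complex can pairwise models be?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pairwise spin models are easy to write down, but their cost in Minimum Description Length has been known only for a few spins. We determine it to leading order for large systems. The fully connected pairwise model on $n$ spins has stochastic complexity $\frac14 n^2\log n+O(n^2\log\log n)$. To leading order, no model with as many spins and parameters is more complex, whatever the order of its interactions. We prove the corresponding statement for the exact coding cost, uniformly over all sample sizes larger than the number $m$ of parameters. In particular, the proposed upper bound $m\log\pi$ on the complexity is false. At the other extreme, we prove that sub-complete models are exactly the simplest models of their size. The stronger conjecture that "minimally complex models" are the simplest at given size and rank fails on twelve spins.

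---

A model that can fit many different datasets explains little about any one of them. Minimum Description Length (MDL) turns this remark into a penalty, the logarithm of the total maximum likelihood that the model can assign to all datasets [1]. For large samples, the part of this penalty that distinguishes models with equally many parameters is the logarithm of their volume in the Fisher metric [2].

Beretta, Battistin, de Mulatier, Mastromatteo and Marsili [3] studied this quantity for spin models. They showed that it is invariant under gauge transformations, computed it for independent and complete models, and evaluated it numerically for single loops and for all models on four spins. From this evidence they proposed that sub-complete models are the simplest, that models of independent operators are the most complex, and that fully connected pairwise models are rather complex. De Mulatier and Marsili [4] later conjectured that independent unions of sub-complete models are the simplest at given size and rank. The closed formulas for these models have since been extended to Potts variables [5].

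Fisher volumes have also been studied for logistic regression [6,7] and, through integral geometry, in the theory of random sparse equations [8,9]. To our knowledge, these results do not determine even the sign of the complexity of a large fully connected model.

Here we find its leading order and settle the proposals above. The method is to compare the complexity with the combinatorics of the ground states of the model. The main text states the results, and the Appendix contains the proofs.

### Spin models and their marginal polytope

A model $\mathcal M$ on spins $s\in\{\pm1\}^n$ is a set of $m\ge1$ distinct operators $\phi^\mu(s)=\prod_{i\in\mu}s_i$, with $\mu\ne\emptyset$. Writing $\phi(s)\in\{\pm1\}^m$ for the vector of operators, its distributions are

$$P(s|g)=\frac{e^{g\cdot\phi(s)}}{Z(g)},\qquad g\in\mathbb R^m .$$

The model is *pairwise* if every $\mu$ has one or two elements. Its *rank* $n_{\mathcal M}\le\min(n,m)$ is the largest number of its operators that are multiplicatively independent. We call it *sub-complete* if $m=2^{n_{\mathcal M}}-1$, that is, if a gauge transformation turns it into the model with all interactions on $n_{\mathcal M}$ spins.

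The *marginal polytope* $\mathcal F$ is the convex hull of the points $\phi(s)$. It has dimension $m$ and $2^{n_{\mathcal M}}$ vertices. The *ground states* of $g$ are the configurations that maximize $g\cdot\phi(s)$. The possible sets of ground states correspond one-to-one to the nonempty faces of $\mathcal F$. We denote their number by $f(\mathcal M)$, and the number of facets by $f_{m-1}(\mathcal M)$.

### Two measures of complexity

The exact MDL penalty for datasets $\hat s=(s^{(1)},\dots,s^{(N)})$ is

$$R_N(\mathcal M)=\log\sum_{\hat s}\ \sup_g\ \prod_{i=1}^N P(s^{(i)}|g).$$

Its usual large-$N$ approximation is $\frac m2\log\frac N{2\pi}+c_{\mathcal M}$. The first term is the penalty of the Bayesian Information Criterion (BIC). Following Ref. [3], we call the second term the stochastic complexity:

$$c_{\mathcal M}=\log\int_{\mathbb R^m}\sqrt{\det\mathbb J(g)}\,dg,\qquad \mathbb J=\nabla^2\log Z .$$

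Since $m$ will be large, we do not rely on this approximation and bound $R_N$ and $c_{\mathcal M}$ separately.

The natural unit of volume is that of the probability simplex with $m+1$ outcomes,

$$V_m=\frac{\pi^{(m+1)/2}}{\Gamma\left(\frac{m+1}2\right)} .$$

Sub-complete models have $e^{c_{\mathcal M}}=V_m$ [3]. Logarithms are natural. The letter $C$ denotes absolute constants that may change from line to line, and the constants in $O(\cdot)$ are also absolute.

## Complexity from the marginal polytope

### Counting ground states

A model with many possible sets of ground states must be complex (Appendix sec. SI-1).

**Proposition 1.** *For every model,*

$$e^{c_{\mathcal M}}\ \ge\ \frac{f_{m-1}(\mathcal M)}{m+1}\,V_m. \tag{1}$$

*Moreover, for every $N>m$,*

$$\min\Big\{c_{\mathcal M},\ R_N(\mathcal M)-\frac m2\log N\Big\}\ \ge\ \log f(\mathcal M)-\frac m2\log m-Cm. \tag{2}$$

### The degree of a model

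Let $\mathbb L$ be the lattice generated by the differences $\phi(s)-\phi(s')$. The *degree* of the model is the integer

$$D(\mathcal M)=\frac{m!\,\mathrm{vol}(\mathcal F)}{\mathrm{covol}(\mathbb L)} .$$

It controls both complexities from above (Appendix sec. SI-2).

**Proposition 2.** *For every model and every $N\ge1$,*

$$e^{c_{\mathcal M}}\le D(\mathcal M)\,V_m, \tag{3}$$

$$e^{R_N(\mathcal M)}\le D(\mathcal M)\,\big[C(1+N/m)\big]^{m/2}, \tag{4}$$

$$D(\mathcal M)\le (C\,m\,n_{\mathcal M})^{m/2}. \tag{5}$$

## Which models are the most complex?

### A universal bound, attained by pairwise models

**Theorem 1.**

*(a) Every spin model with $m$ operators, of any orders, satisfies*

$$c_{\mathcal M}\le\frac m2\log(Cn_{\mathcal M}),\qquad R_N(\mathcal M)\le\frac m2\log(CNn_{\mathcal M})\quad\text{for all }N>m .$$

*(b) For all sufficiently large $n$ and every $m$ with $n\le m\le n(n+1)/2$, some pairwise model with $m$ operators on $n$ spins satisfies*

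$$c_{\mathcal M}\ge\frac m2\log n-Cm\log\log n,$$

$$R_N(\mathcal M)\ge\frac m2\log(Nn)-Cm\log\log n\quad\text{for all }N>m .$$

*In particular, the fully connected pairwise model, with $m=n(n+1)/2$, has*

$$c_{\mathcal M}=\frac{n^2}4\log n+O(n^2\log\log n),\qquad R_N(\mathcal M)=\frac m2\log(Nn)+O(m\log\log n), \tag{6}$$

*uniformly in $N>m$.*

Part (a) follows from Proposition 2, because $V_m\le(C/m)^{m/2}$. For part (b), Appendix sec. SI-3 constructs pairwise models with

$$\log f(\mathcal M)\ge\frac m2\log(mn)-Cm\log\log n, \tag{7}$$

and Eq. (2) then gives both lower bounds. When $m=n(n+1)/2$, the fully connected model is the only pairwise model, so Eq. (6) follows.

### Loops can increase complexity

Independent operators have $c_{\mathcal M}=m\log\pi$. Ref. [3] proposed this value as a general upper bound, on the grounds that loops (multiplicative relations among operators) shrink the marginal polytope. Theorem 1 shows that $c_{\mathcal M}/m$ is unbounded. Loops do shrink the polytope, but they can also create so many faces that the Fisher volume grows.

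It also follows that complexity does not increase with rank at fixed $m$. A large fully connected model has rank about $\sqrt{2m}$, yet it is more complex than the independent model, whose rank is $m$. What increases with the rank is the ceiling in part (a).

## Which models are the simplest?

### Sub-complete models

**Theorem 2.** *Every model with $m$ operators has $c_{\mathcal M}\ge\log V_m$, with equality if and only if it is sub-complete.*

Indeed, an $m$-dimensional polytope has at least $m+1$ facets, with equality only for a simplex. The polytope $\mathcal F$ is a simplex exactly when $2^{n_{\mathcal M}}=m+1$. So Eq. (1) gives the inequality, and makes it strict for every model that is not sub-complete. This proves, for any number of spins, the minimality observed on four spins in Ref. [3].

### Unions of sub-complete models

A *minimally complex model* (MCM) is a union of sub-complete models whose ranks add up to the rank of the union. Ref. [4] conjectured that MCMs have the lowest complexity among models with the same number of parameters and the same rank. This is not so (Appendix sec. SI-4).

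**Theorem 3.** *Take all operators on $s_1,\dots,s_7$ except any six, and add the five fields $s_8,\dots,s_{12}$. This model has 126 operators and rank 12. MCMs with these values exist, and the stochastic complexity of each exceeds that of this model by more than $\log16$.*

### Summary

For a large number $m$ of operators, the complexities are as follows.

| Model | Leading order of $c_{\mathcal M}$ |
|---|---|
| Sub-complete (the minimum when $m+1$ is a power of 2) | $-\frac12m\log m$ |
| Independent operators | $m\log\pi$ |
| Fully connected pairwise | $+\frac14m\log m$ |
| Maximum over all models and all $n$ | $+\frac12m\log m$ |

The last row uses Theorem 1 with $n=m$. To leading order, it too is attained by a pairwise model.

## Conclusion

Restricting interactions to pairs does not lower the largest possible stochastic complexity at leading order. This has two consequences for inference with fully connected models.

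First, BIC underestimates their coding cost by a constant factor at polynomial sample sizes. If $N=m^\beta$ with $\beta>1$, Eq. (6) shows that the ratio of $R_N$ to $\frac m2\log N$ tends to $1+1/(2\beta)$.

Second, Jeffreys' prior is concentrated on very large parameters. The diagonal entries of $\mathbb J$ are variances of $\pm1$ variables, so $\det\mathbb J\le1$. The region $|g|^2\le mG^2$ therefore has Fisher volume at most $(2\pi eG^2)^{m/2}$. By Eq. (6), all but an exponentially small part of the prior has root-mean-square parameter at least $n^{1/2-o(1)}$.

The constants in our construction are large, so it does not locate the size at which a fully connected model first exceeds $m\log\pi$. We also leave open whether the error in Eq. (6) can be reduced to $O(m)$, and how $R_N$ behaves for $N\ll m$.

---

# Supporting Information Appendix

Throughout, $d=m+1$.

## SI-1. Lower bounds

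### SI-1.1 The layers of a flag

A *flag* is a chain of faces $G_0\subset\dots\subset G_m=\mathcal F$ with $\dim G_j=j$. Setting $G_{-1}=\emptyset$, it divides the configurations into nonempty *layers*

$$\mathcal S_j=\{s:\phi(s)\in G_j\setminus G_{j-1}\},\qquad j=0,\dots,m .$$

Each face is the intersection of $\mathcal F$ with its own affine hull. This gives the following property.

(∗) If $s^j\in\mathcal S_j$ for $j=0,\dots,k$, then $\phi(s^0),\dots,\phi(s^k)$ are affinely independent and span the affine hull of $G_k$.

Let $u_j(g)=P(\mathcal S_j|g)$, and let $\Delta$ be the set of strictly positive probability vectors on $d$ outcomes.

**Lemma 1.** *The map $g\mapsto u(g)$ is onto $\Delta$. For every measurable $\psi\ge0$,*

$$\int\psi(u(g))\sqrt{\det\mathbb J(g)}\,dg\ \ge\ \int_\Delta\psi(u)\prod_{j=0}^m u_j^{-1/2}\,du_1\cdots du_m. \tag{S1}$$

*Proof.* Let $h_0=1$. For $j\ge1$, choose an affine function $h_j$ that vanishes on $G_{j-1}$ and is positive on $G_j\setminus G_{j-1}$. Give $s$ the weight $\exp\sum_i t_ih_i(\phi(s))$.

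The total weight of $\mathcal S_j$ depends only on $t_0,\dots,t_j$, and it increases continuously from $0$ to $\infty$ with $t_j$. Given $u\in\Delta$, we can therefore choose $t_0,t_1,\dots,t_m$ in turn so that the layers have weights $u_0,\dots,u_m$. The weights then sum to one and have the form $P(s|g)$. This proves surjectivity.

Observing only the layer cannot increase the Fisher information matrix. Hence

$$\sqrt{\det\mathbb J(g)}\ge\left|\det\frac{\partial(u_1,\dots,u_m)}{\partial g}\right|\prod_{j=0}^m u_j^{-1/2}.$$

The area formula and surjectivity give Eq. (S1). ∎

### SI-1.2 Facets

For each facet $G$, choose a flag with $G_{m-1}=G$, and let

$$U_G=\{g:\ u_m(g)<\min_{j<m}u_j(g)\}.$$

By Eq. (S1) and the symmetry of $\Delta$, this region has Fisher volume at least $V_m/d$.

Let $G'$ be another facet. By (∗), there is some $j<m$ for which $G'$ contains no point of $\phi(\mathcal S_j)$. For $g\in U_G$ we then have

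$$P(\phi\notin G')\ge u_j>u_m=P(\phi\notin G).$$

Thus $G$ is the unique most probable facet on $U_G$. The regions $U_G$ are therefore disjoint, which proves Eq. (1).

### SI-1.3 All faces

Let $\Phi$ be the number of flags. By (∗), the sets $\mathcal S_0\times\dots\times\mathcal S_m$ of different flags are disjoint. Taking their probabilities under $d$ independent draws gives $\sum_{\rm flags}\prod_ju_j(g)\le1$ for every $g$. Integrating this inequality and using Eq. (S1),

$$e^{c_{\mathcal M}}\ge\Phi\,W,\qquad W=\int_\Delta\prod_ju_j^{1/2}\,du=\frac{\Gamma(3/2)^d}{\Gamma(3d/2)}. \tag{S2}$$

Now let $N\ge d$. Fix a flag and integers $k_0,\dots,k_m\ge1$ with sum $N$. Consider the datasets whose first $d$ entries lie in $\mathcal S_0,\dots,\mathcal S_m$, in this order, and which have $k_j$ entries in $\mathcal S_j$ in total. Different flags or counts give disjoint sets of datasets.

Lemma 1 provides $g$ with $u_j=k_j/N$. So these datasets contribute to $e^{R_N}$ at least

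$$\frac{(N-d)!}{\prod_j(k_j-1)!}\prod_j\Big(\frac{k_j}N\Big)^{k_j}\ \ge\ \frac{(N-d)!\,e^{N-d}}{N^N}\prod_j\frac{\Gamma(k_j+1/2)}{\Gamma(k_j)} .$$

Here we used $k!\le e\,k^{k+1/2}e^{-k}$ and $\sqrt k\ge\Gamma(k+1/2)/\Gamma(k)$. We sum over the counts using

$$\sum_{k\ge1}\frac{\Gamma(k+1/2)}{\Gamma(k)}z^{k-1}=\Gamma(3/2)(1-z)^{-3/2},$$

and obtain

$$e^{R_N}\ \ge\ \Phi\,W\,e^{N-d}N^{-N}\,\Gamma(N+d/2)\ \ge\ \Phi\,W\,e^{-d}N^{m/2}. \tag{S3}$$

The last step uses $\Gamma(N+d/2)\ge N^{d/2}\Gamma(N)$, valid for $d\ge2$, and $\Gamma(N)\ge N^{N-1/2}e^{-N}$.

A $k$-dimensional polytope has at least $(k+1)!$ flags. The faces of $\mathcal F$ containing a given proper $k$-face form the face lattice of a polytope of dimension $m-k-1$. Hence every $k$-face lies in at least $(k+1)!\,(m-k)!\ge d!/2^d$ flags. Each flag contains $d$ faces, so

$$\Phi\ge f(\mathcal M)\,m!/2^d .$$

Since $\log(m!\,W)=-\frac m2\log m+O(m)$, Eqs. (S2) and (S3) give Eq. (2).

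## SI-2. Upper bounds

### SI-2.1 The complexified model

Let $X\subset\mathbb C^{2^n}$ be the closure of the set of vectors

$$z_s=\exp\big(\zeta_0+\zeta\cdot\phi(s)\big),\qquad(\zeta_0,\zeta)\in\mathbb C^d .$$

It is an irreducible algebraic cone of dimension $d$. By Kushnirenko's theorem, its degree is $D=D(\mathcal M)$ [10, Ch. 4].

Since $\mathbb L\subseteq(2\mathbb Z)^m$, we have $D\le m!\,\mathrm{vol}(\mathcal F)$. Let $\xi$ be a standard Gaussian vector and $B^m$ the unit ball. Urysohn's inequality states that

$$\mathrm{vol}(\mathcal F)\le\mathrm{vol}(B^m)\left(\frac{\mathbb E\max_s\xi\cdot\phi(s)}{\mathbb E|\xi|}\right)^m .$$

The maximum runs over $2^{n_{\mathcal M}}$ Gaussian variables of variance $m$, so its mean is at most $\sqrt{2mn_{\mathcal M}\log2}$. Also $\mathbb E|\xi|\ge\sqrt{2m/\pi}$ and $\mathrm{vol}(B^m)\le(2\pi e/m)^{m/2}$. Together these give Eq. (5).

### SI-2.2 The Fisher volume

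The map $g\mapsto(\sqrt{P(s|g)})_s$ embeds the model in the unit sphere and halves Fisher lengths. Its image in real projective space therefore has volume $2^{-m}e^{c_{\mathcal M}}$.

Fix a configuration $s_0$. Each of the $2^m$ homomorphisms $\epsilon:\mathbb L\to\{\pm1\}$ defines an isometry

$$z_s\mapsto\epsilon\big(\phi(s)-\phi(s_0)\big)\,z_s$$

that preserves $X$. These isometries produce $2^m$ copies of the image. Their sign patterns are distinct and all positive at $s_0$, so the copies are disjoint in projective space. Their total volume is $e^{c_{\mathcal M}}$.

By Crofton's formula (see Ref. [8]), this volume equals $\mathrm{vol}(\mathbb{RP}^m)=V_m$ times the mean number of intersections with a random subspace of codimension $m$. That number is almost surely at most $D$. This proves Eq. (3).

### SI-2.3 Finite samples

Let $\sigma$ be the $2d$-dimensional volume on $X$. We use three classical facts from Lelong's theory of complex analytic sets [11].

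1. For a cone of degree $D$, $\int_Xe^{-|z|^2}d\sigma=D\pi^d$.
2. If $w$ is smooth and decays like a Gaussian together with its derivatives, then $\int_X\Delta_Xw\,d\sigma=0$. Here $\Delta_Xw$ is the trace of the ambient Hessian of $w$ on the tangent space of $X$.
3. If $H$ is entire and $a\in X$, then $\int_{X\cap B(a,\rho)}|H|^2d\sigma\ge|H(a)|^2\pi^d\rho^{2d}/d!$ for every $\rho>0$.

The next lemma is a Gaussian version, for cones, of Berndtsson's estimate for the volume of a variety near the real subspace [12].

**Lemma 2.** *For $\kappa\ge0$,*

$$I(\kappa):=\int_Xe^{-|z|^2-\kappa|\mathrm{Im}\,z|^2}d\sigma\le D\pi^d(1+\kappa)^{-d/2}.$$

*Proof.* Put $b=1+\kappa>1$ and $Q=|\mathrm{Re}\,z|^2+b|\mathrm{Im}\,z|^2$. Write $\langle\cdot\rangle$ for the average with weight $e^{-Q}d\sigma$. Since $X$ is a cone of real dimension $2d$, we have $\langle Q\rangle=d$.

Multiplication by $i$ preserves tangent spaces and exchanges $|\mathrm{Re}\,z|^2$ with $|\mathrm{Im}\,z|^2$. Both functions therefore have $\Delta_X$ equal to $2d$. Fact 2, applied to $e^{-Q}$, gives

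$$2d(1+b)=\langle|\nabla_XQ|^2\rangle\le\langle|\nabla Q|^2\rangle=4d+4b(b-1)\langle|\mathrm{Im}\,z|^2\rangle .$$

Hence $-(\log I)'(\kappa)=\langle|\mathrm{Im}\,z|^2\rangle\ge d/(2b)$. Integrating from $\kappa=0$ and using Fact 1 proves the lemma. ∎

For a dataset $\hat s$, let $F_{\hat s}(z)=\prod_iz_{s^{(i)}}$. For any $g$, the real point $a_s=\sqrt{NP(s|g)}$ lies in $X$. It satisfies $|a|^2=N$ and $F_{\hat s}(a)^2=N^NP(\hat s|g)$.

Averaging Fact 3 over radii gives

$$|H(a)|^2\le(2/\pi)^d\int_X|H|^2e^{-2|z-a|^2}d\sigma .$$

Take $H(z)=F_{\hat s}(z)e^{-a\cdot z}$. Using $2\,\mathrm{Re}(a\cdot z)+|z-a|^2=|z|^2+|a|^2$ and $|z-a|\ge|\mathrm{Im}\,z|$, we find

$$N^Ne^{-N}P(\hat s|g)\le(2/\pi)^d\int_X|F_{\hat s}(z)|^2e^{-|z|^2-|\mathrm{Im}\,z|^2}d\sigma .$$

The right side does not depend on $g$, and $\sum_{\hat s}|F_{\hat s}(z)|^2=|z|^{2N}$. Therefore

$$e^{R_N}\le\Big(\frac eN\Big)^N\Big(\frac2\pi\Big)^d\int_X|z|^{2N}e^{-|z|^2-|\mathrm{Im}\,z|^2}d\sigma .$$

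Use polar coordinates $d\sigma=\rho^{2d-1}d\rho\,d\nu$, and put $\eta=|\mathrm{Im}\,z|^2/|z|^2$ and $\kappa=(N+d)/d$. Bernoulli's inequality $(1+\eta)^\kappa\ge1+\kappa\eta$ shows that the last integral is

$$\frac{\Gamma(N+d)}2\int\frac{d\nu}{(1+\eta)^{N+d}}\le\frac{\Gamma(N+d)}2\int\frac{d\nu}{(1+\kappa\eta)^d}=\frac{(N+m)!}{m!}\,I(\kappa).$$

Lemma 2 and $(N+m)!\le e\sqrt N(N/e)^N(N+d)^m$ now give

$$e^{R_N}\le D\,\frac{e\,2^d\,d^{d/2}}{m!}\,(N+d)^{m/2}.$$

This implies Eq. (4).

## SI-3. Pairwise models with many sets of ground states

We prove Eq. (7), working with bits $(1+s_i)/2$. Up to a constant, a quadratic polynomial in bits has the form $g\cdot\phi(s)$. It uses fields on its variables and couplings on the pairs that occur in it. It is therefore enough to construct many quadratic polynomials that use a common set of at most $m$ operators and have distinct sets of maximizers.

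The construction combines four existing devices:

- the encoding of permutations by the layers of a cube, used by Castillo and Ferroni for 0/1-polytopes [13];
- the triangular structure of Lindström's coin-weighing matrices, in its Fourier form [14];
- the code-based induced matchings of Alon, Moitra and Sudakov [15];
- Rosenberg's quadratic penalties for logical gates [16].

### SI-3.1 Two blocks

Let $p=2^r$ and $q\ge1$, and write $[q]=\{1,\dots,q\}$. View a block $x\in\{0,1\}^p$ as a function of $w\in\{\pm1\}^r$, with Fourier coefficients

$$\hat x(S)=\sum_wx(w)\prod_{i\in S}w_i,\qquad S\subseteq[r].$$

Let $y\in\{0,1\}^q$ be a second block. For $S\subseteq[r]$ and $\ell\in[q]$, say that $(x,y)$ has *type* $(S,\ell)$ if

- $x$ depends only on $(w_i)_{i\in S}$, and $\hat x(S)>0$;
- $y$ has exactly $\ell$ ones.

For this type, $\hat x(T)=0$ unless $T\subseteq S$. The possible values of $\hat x(S)$ form a nonempty set $A_S\subseteq[p]$ with $|A_S|\ge2^{|S|-1}$. Indeed, $x$ can be the indicator of any positive number of the patterns $(w_i)_{i\in S}$ with product $+1$.

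A *message* $\omega$ specifies, for each $S$, a permutation $\pi_S$ of $[q]$ and values $v_{S,1},\dots,v_{S,q}\in A_S$. The mean of $|S|$ is $r/2$, so the number of messages is

$$\prod_Sq!\,|A_S|^q\ge\Big(\frac{q\sqrt p}{2e}\Big)^{pq}. \tag{S4}$$

Put $v_{S,0}=0$ and define $\gamma_S\in\mathbb R^q$ by

$$\gamma_S(\pi_S(j))=-6pj+2(v_{S,j}-v_{S,j-1}).$$

For a large number $\Lambda$, define

$$B_\omega(x,y)=\sum_T\Lambda^{|T|}\hat x(T)\,\gamma_T\cdot y,\qquad E_{S,\ell}(x)=3p\ell(\ell+1)\hat x(S)-\hat x(S)^2 .$$

The function $B_\omega$ is bilinear. On type $(S,\ell)$, the function $E_{S,\ell}$ is a positive integer that does not depend on $\omega$.

**Lemma 3.** *For sufficiently large $\Lambda$, every maximizer of $B_\omega+\Lambda^{|S|}E_{S,\ell}$ among pairs of type $(S,\ell)$ has $\hat x(S)=v_{S,\ell}$ and $y=\mathbf 1_{\pi_S([\ell])}$.*

*Proof.* The numbers $\gamma_S(\pi_S(j))$ strictly decrease with $j$, since consecutive differences are at most $-6p+4p$. Hence

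$$\gamma_S\cdot y\le-3p\ell(\ell+1)+2v_{S,\ell},$$

with equality only for the stated $y$.

On type $(S,\ell)$, the objective is a polynomial in $\Lambda$ of degree at most $|S|$. Writing $v=\hat x(S)>0$, its coefficient of $\Lambda^{|S|}$ is

$$v\big[\gamma_S\cdot y+3p\ell(\ell+1)\big]-v^2\ \le\ 2v\,v_{S,\ell}-v^2\ \le\ v_{S,\ell}^2 .$$

Equality throughout is attainable, and it holds exactly under the two stated conditions. There are finitely many messages and configurations, so this coefficient dominates for large $\Lambda$. ∎

Thus one maximizer of each type determines the whole message.

### SI-3.2 Many blocks at once

We want maximizers of all types to be ground states simultaneously. This requires an adjustable energy offset for each type. Used separately for each pair of blocks, these $pq$ offsets would cost as many parameters as $B_\omega$ itself. Induced matchings allow many pairs of blocks to share them.

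Set $k=\lceil32\log\log n\rceil$ and $L=8^k$, so that $\log^2n\le L\le(\log n)^C$.

**Lemma 4** (after Ref. [15]). *There is a bipartite graph with $L$ vertices on each side and at least $(1-1/\log n)L^2$ edges, whose edges are partitioned into induced matchings of size at least $\log^2n$.*

A matching is *induced* if no other edge joins two of its vertices.

*Proof.* The vertices on each side are the words in $[8]^k$. Join $a$ to $b$ if they agree in fewer than $k/4$ positions. By Hoeffding's inequality, the fraction of missing edges is at most $e^{-k/32}\le1/\log n$.

The Gilbert–Varshamov bound gives a binary linear code of length $k$, minimum distance at least $k/4$, and size at least $2^{k/6}\ge\log^2n$. A codeword $c$ acts on pairs, $(a,b)\mapsto(a^c,b^c)$, by exchanging $a_i$ and $b_i$ wherever $c_i=1$. This group action maps edges to edges.

For distinct codewords $c$ and $c'$, the words $a^c$ and $b^{c'}$ agree wherever $c_i\ne c'_i$, so they are not joined. For an edge $(a,b)$, this also forces $a^c\ne a^{c'}$ and $b^c\ne b^{c'}$. Each orbit of edges is therefore an induced matching with one edge per codeword. ∎

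Take $h\ge2$ *groups*, each made of $L$ blocks. We use one of two layouts.

- *Sparse:* $h=2$, with blocks of length $p$ in group 1 and of length $q$ in group 2.
- *Dense:* $h$ is arbitrary and all blocks have length $p=q$.

Between each pair of groups $i<j$, place the graph of Lemma 4 with group $i$ on the left. Assign an arbitrary message $\omega_e$ to each edge $e$ of each of these graphs. Put

$$m_0=\binom h2L^2pq .$$

By Eq. (S4), when $q\sqrt p\ge2e$ the number $\mathcal N$ of assignments satisfies

$$\log\mathcal N\ge\Big(1-\frac1{\log n}\Big)m_0\log\frac{q\sqrt p}{2e}. \tag{S5}$$

A *label* is a tuple $\lambda=(i,j,\mathcal O,S,\ell)$, where $i<j$ and $\mathcal O$ is one of the matchings. There are at most $m_0/\log^2n$ labels. A configuration of the groups is *admissible* for $\lambda$ if each edge of $\mathcal O$ between groups $i$ and $j$ joins blocks of type $(S,\ell)$, and all other blocks are zero.

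Write $x^e,y^e$ for the blocks at the ends of $e$. To a label and an admissible configuration, assign the score

$$\sum_{\text{all }e}B_{\omega_e}(x^e,y^e)+\Lambda^{|S|}\sum_{e\in\mathcal O}E_{S,\ell}(x^e)+\theta(\lambda). \tag{S6}$$

Because the matching is induced, only its own edges contribute to the first sum. These edges involve disjoint blocks, so at fixed $\lambda$ Lemma 3 applies to each of them separately.

Choose $\theta(\lambda)$, depending on the assignment, so that the maximum score for each label is zero. Every label then occurs among the global maximizers, and these maximizers determine every $\omega_e$. The $\mathcal N$ assignments thus give distinct sets of maximizers.

### SI-3.3 Making the score quadratic

The first sum in Eq. (S6) is already quadratic and uses at most $m_0$ couplings. We implement the other terms, and admissibility, with auxiliary bits. Below we assume $p,q,h\le n$.

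**Gates.** For bits $a,b,o$, the polynomial $ab-2(a+b)o+3o$ is nonnegative and vanishes exactly when $o=ab$. Likewise, $(a+o-1)^2$ enforces negation. A Boolean circuit can therefore be enforced by a nonnegative quadratic penalty, with one new bit and at most three couplings per gate.

**Offsets.** Store the five entries of the label in binary. The number of possible strings is $O(m_0/\log^2n)$. Split the string into two halves, and compute an indicator bit for each possible value of each half. This takes $O(\sqrt{m_0}/\log n)$ gates. Any function $\theta(\lambda)$ is a bilinear form in these two lists of indicators.

**Sparse layout.** A circuit reads the label and both groups. It checks that the label is valid and finds the blocks covered by $\mathcal O$, using $O(L^3)$ gates. Testing whether a left block depends only on the coordinates in $S$, and computing $\hat x(S)$, takes $O(p\log n)$ gates. Counting the ones in a right block takes $O(q\log n)$ gates. Testing whether a block is zero costs no more. The circuit can thus decide admissibility, and a linear penalty forces it to accept.

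The circuit also computes $\sum_{e\in\mathcal O}E_{S,\ell}(x^e)$, with $O(L\log^2n)$ further gates. It writes the result in binary into register number $|S|$ out of $r+1$ registers, leaving the others zero. The second term of Eq. (S6) is linear in the bits of these registers.

**Dense layout.** The same circuit now reads two auxiliary strings $Y,Y'\in\{0,1\}^{Lp}$ in place of groups $i$ and $j$. It also computes the indicator bits $\alpha_1,\dots,\alpha_h$ of $\{i,j\}$ and, for each position $u\in[Lp]$, the binary digits of $Z_u=iY_u+jY'_u$. This takes $O(h+Lp\log n)$ gates.

Let $x^{(t)}_u$ be bit $u$ of group $t$. Add the quadratic penalty

$$\sum_{t,u}(1-\alpha_t)\,x_u^{(t)}+\sum_u\Big(\sum_t t\,x_u^{(t)}-Z_u\Big)^2 .$$

The first sum forces all groups other than $i$ and $j$ to vanish. Since $0,i,j,i+j$ are distinct, the second sum then forces $x^{(i)}=Y$ and $x^{(j)}=Y'$.

**Cost.** In both layouts, the configurations of zero penalty correspond one-to-one to the pairs formed by a label and a configuration admissible for it. Subtracting a large multiple of the total penalty from the score gives a quadratic polynomial with the required maximizers. The bits and pairs used do not depend on the messages. The number of auxiliary bits is

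$$n_{\rm aux}=O\Big(L(p+q)\log n+L^3+h+\frac{\sqrt{m_0}}{\log n}\Big). \tag{S7}$$

In the sparse layout, the total number of fields and couplings is at most

$$m_0+O\big(n_{\rm aux}+m_0/\log^2n\big). \tag{S8}$$

### SI-3.4 Choice of sizes

Let $n\le m\le n(n+1)/2$ and $\varepsilon=C_1/\log n$, where $C_1$ is a sufficiently large absolute constant. Take $n$ large.

**If $m\le n^2/L^2$,** use the sparse layout. Let $p$ be the power of two with $m/n\le p<2m/n$, and let

$$q=\left\lfloor\frac{(1-\varepsilon)m}{L^2p}\right\rfloor .$$

Then $p\le2n/L^2$ and $n/(3L^2)\le q\le n/L^2$. By Eq. (S7), the construction uses $O(n/\log n)\le n$ bits. By Eq. (S8), it uses at most $(1-\varepsilon)m+O(m/\log n)\le m$ operators.

**If $m>n^2/L^2$,** use the dense layout. Let $n'$ be the largest integer with $n'(n'+1)/2\le m$, so that $n/L\le n'\le n$. Let $p=q$ be the power of two with $n'/(2L^2)<p\le n'/L^2$, and let

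$$h=\left\lfloor\frac{(1-\varepsilon)n'}{Lp}\right\rfloor .$$

Then $L/2\le h\le2L$. By Eq. (S7), the construction uses at most $(1-\varepsilon)n'+O(n'/\log n)\le n'$ bits, and hence at most $m$ operators.

In both cases,

$$m_0=m\big(1-O(1/\log n)\big),\qquad q\sqrt p\ge\sqrt{mn}\,/L^5 .$$

Since $\log L=O(\log\log n)$, Eq. (S5) gives

$$\log\mathcal N\ge\frac m2\log(mn)-Cm\log\log n .$$

Finally, add arbitrary fields and couplings until there are exactly $m$ operators on the $n$ spins. Setting the new parameters to zero keeps all $\mathcal N$ sets of ground states distinct. This proves Eq. (7) and completes the proof of Theorem 1.

## SI-4. A model simpler than the minimally complex ones

Complexities add over independent components, because the partition function factorizes [3].

An MCM with 126 operators and rank 12 has component ranks $r_a$ satisfying $\sum r_a=12$ and $\sum(2^{r_a}-1)=126$. Each $r_a$ is at most 6. In this range $(2^r-1)/r\le126/12$, with equality only at $r=6$. The MCM therefore has two components of rank 6, and its volume is

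$$V_{63}^2=\frac{\pi^{64}}{(31!)^2}.$$

Let $\mathcal M'$ consist of the 121 operators retained on $s_1,\dots,s_7$. Its rank is 7, since $121>63$. Its cone $X\subset\mathbb C^{128}$ has codimension 6. For each omitted operator $\phi^\nu$, orthogonality of the operators shows that $X$ satisfies

$$\prod_{s:\ \phi^\nu(s)=1}z_s=\prod_{s:\ \phi^\nu(s)=-1}z_s .$$

These six equations have degree 64. Their gradients at $(1,\dots,1)\in X$ are the vectors $\phi^\nu$, which are linearly independent. Thus $X$ is an irreducible component of their common zero set, and Bézout's inequality gives $D(\mathcal M')\le64^6=2^{36}$.

Each of the five extra fields multiplies the volume by $\pi$. By Eq. (3), the model of Theorem 3 has volume at most $2^{36}\pi^5V_{121}$, where $V_{121}=\pi^{61}/60!$. Its ratio to the volume of the MCM is at most

$$2^{36}\pi^2\,\frac{61\cdot62}{\binom{62}{31}}<\frac{2^{36}\cdot2^4\cdot2^{12}}{2^{56}}=\frac1{16},$$

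where we used $\binom{62}{31}\ge2^{62}/63>2^{56}$. This proves Theorem 3.

## References

1. Yu. M. Shtarkov, *Universal sequential coding of single messages*, Probl. Inf. Transm. 23 (1987).
2. J. Rissanen, *Fisher information and stochastic complexity*, IEEE Trans. Inf. Theory 42, 40 (1996).
3. A. Beretta, C. Battistin, C. de Mulatier, I. Mastromatteo and M. Marsili, *The stochastic complexity of spin models: Are pairwise models really simple?*, arXiv:1702.07549.
4. C. de Mulatier and M. Marsili, *Bayesian inference of minimally complex models with interactions of arbitrary order*, arXiv:2008.00520.
5. A. De Clercq, M. Moody and C. de Mulatier, *Modeling discrete data with high-order vector Potts models*, arXiv:2606.03429.
6. J. G. Dowty, *Volumes of logistic regression models with applications to model selection*, arXiv:1408.0881.
7. N. Bulso, M. Marsili and Y. Roudi, *On the complexity of logistic regression models*, arXiv:1903.00386.
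8. A. Edelman and E. Kostlan, *How many zeros of a random polynomial are real?*, Bull. Amer. Math. Soc. 32, 1 (1995).
9. L. Mathis, *Real Gaussian exponential sums via a real moment map*, arXiv:2411.11345; A. A. Ergür, M. L. Telek and J. Tonelli-Cueto, *On the number of real zeros of random sparse polynomial systems*, arXiv:2306.06784.
10. B. Sturmfels, *Gröbner Bases and Convex Polytopes* (AMS, 1996).
11. J.-P. Demailly, *Complex Analytic and Differential Geometry*, Ch. III.
12. B. Berndtsson, *Zeros of analytic functions of several variables*, Ark. Mat. 16 (1978).
13. F. Castillo and L. Ferroni, *Almost factorial many facets for 0/1-polytopes*, arXiv:2608.27247.
14. B. Lindström, *On a combinatorial problem in number theory*, Canad. Math. Bull. 8, 477 (1965); N. H. Bshouty, *Optimal algorithms for the coin weighing problem with a spring scale*, COLT (2009).
15. N. Alon, A. Moitra and B. Sudakov, *Nearly complete graphs decomposable into large induced matchings and their applications*, arXiv:1111.0253.
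16. I. G. Rosenberg, *Reduction of bivalent maximization to the quadratic case*, Cahiers Centre Études Rech. Opér. 17, 71 (1975).
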